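\documentclass[a4paper,12pt]{amsart}
\usepackage{times,a4wide,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\LL}{\mathcal L}
\newcommand{\ide}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{nonumbering}{Theorem}
\newtheorem*{convention}{Conventions}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title{Odd cycles and Verra fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give short proofs of Laterveer's theorems that a Verra fourfold has a multiplicative Chow--K\"unneth decomposition, and that conics generate its homologically trivial $1$-cycles. Both follow from the way a reflection acts on the Chow groups of a quadric surface. The statement about conics is obtained for every Verra fourfold, and also with integer coefficients.
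\end{abstract}

\maketitle

\section{Introduction}

A smooth divisor of bidegree $(2,2)$ in $\PP^2\times\PP^2$ is the branch locus of a double cover $X$, known as a {\em Verra fourfold\/} \cite{Ver}, \cite{IKKR}. Laterveer \cite{Lat} showed that the Chow ring of $X$ closely resembles that of a cubic fourfold. This note derives his results directly from the covering involution and the two fibrations of $X$ in quadric surfaces.

The first result concerns $1$-cycles:

\begin{nonumbering}[=Theorem \ref{conics}] On every Verra fourfold $X$, the group $A^3_{hom}(X)$ is spanned by differences of $(1,1)$-conics.
\end{nonumbering}

In \cite{Lat} this is proven when the Hilbert scheme of conics is smooth, by constructing a correspondence that splits the cylinder map. We write down such a splitting explicitly. Laterveer asks whether the result holds for all $X$, and whether it holds integrally. Both answers are positive (for the second, cf. Proposition \ref{integral}).

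The second result concerns the intersection product:

\begin{nonumbering}[=Theorem \ref{mck}] Every Verra fourfold has a self-dual multiplicative Chow--K\"unneth decomposition.
\end{nonumbering}

The proofs in \cite{Lat} start from an Abel--Jacobi isomorphism between $X$ and a hyperk\"ahler fourfold, and spread cycles out over the universal family. For multiplicativity, one then compares the motive of $X$ with that of a degree $2$ K3 surface, and invokes the Franchetta property for the cube of that surface \cite{FLV}. Mazzanti \cite{Maz} has since refined the result on conics for general $X$, and has deduced the Franchetta property for $X^3$, again by way of K3 surfaces.

Our proofs take place on one fixed $X$, and use none of these ingredients. Let $\iota$ be the covering involution, let $\pi^-={1\over2}(\Delta_X-\Gamma_\iota)$, and let $h_1,h_2$ be the hyperplane classes of the two planes. On a quadric fibre, $\iota$ is a reflection. If the quadric is smooth, $\iota$ exchanges the rulings, and this leads to conics. If the quadric is a cone, $\iota$ acts trivially on its Chow groups. Since the singular fibres sweep out a divisor of class $6h_i$, this leads to the relation
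\[ \pi^-\cdot \pr_1^\ast(h_i)=0\ \ \ \hbox{in}\ A^5(X\times X)\ ,\]
and multiplicativity follows by a parity argument.

That last step is due to Xu \cite[Theorem 1.1(iii)]{Xu}, whose work on cyclic covers is the closest to ours; we include the few lines it requires. Xu obtains the necessary relations when all classes of positive codimension on the base are supported on the branch divisor \cite[Theorem 1.1(ii)]{Xu}. This hypothesis fails for $\PP^2\times\PP^2$, and our observation is that the discriminant can take the place of the branch divisor. Computing Chow groups fibre by fibre is a standard technique \cite{BS}, \cite{Via}, as is the use of the difference of the two rulings of a quadric bundle \cite{Las}, \cite{Bou}.

The technical core of \cite{Lat} is a ``generalized Bloch conjecture'' for correspondences on the universal family. We have no need of it, but we prove it as well (Theorem \ref{bloch}). Here the method is not new: it is Voisin's \cite{Voi}, in the stratified form of Fu--Laterveer--Vial \cite{FLV}. The comparison with the motive of a K3 surface is neither used nor reproven.

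\begin{convention} The ground field is $\C$. Chow groups $A_k(-)$, $A^k(-)$ and cohomology have rational coefficients, except in Proposition \ref{integral}. The kernel of the cycle class map is written $A^k_{hom}(-)$. The graph of a morphism $u$ is $\Gamma_u$, and the transpose of a correspondence $\Gamma$ is ${}^t\Gamma$.
\end{convention}

\section{Verra fourfolds}

\begin{notation}\label{not} Let $P=\PP^2\times\PP^2$, with coordinates $(x,y)$, and let $M$ be the total space of $\OO_P(1,1)$. A Verra fourfold is a smooth hypersurface
\[ X=\{t^2=f(x,y)\}\ \subset\ M\ ,\]
with $f$ of bidegree $(2,2)$. The coordinates $t,x_iy_j$ embed $M$ in $\PP^9$ as the cone over $P$ minus its vertex. We write $\rho\colon X\to P$ for the double cover, $\iota$ for the involution $t\mapsto -t$, and $g_1,g_2\colon X\to\PP^2$ for the projections. We set $h_i=g_i^\ast c_1(\OO(1))$ and $h=h_1+h_2$.

The fibre $Q_x=g_1^{-1}(x)$ is a quadric surface in a linear $\PP^3\subset\PP^9$. It is smooth exactly when the ternary form $f(x,-)$ has rank $3$. By generic smoothness, the sextic form $\det f(x,-)$ is not identically zero. Its divisor is the {\em discriminant\/} $D\subset\PP^2$. The same applies to $g_2$.
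\end{notation}

\begin{definition} A {\em $g_i$-line\/} is a line contained in a fibre of $g_i$. A {\em $(1,1)$-conic\/} is a plane conic in $X$, possibly reducible, having degree $1$ with respect to both $h_1$ and $h_2$.
\end{definition}

Every point of $X$ lies on a $g_1$-line and on a $g_2$-line. If a $g_1$-line meets a $g_2$-line, their union is a $(1,1)$-conic.

\begin{notation} The letter $m$ denotes one of the nine monomials $h_1^ah_2^b$ with $0\le a,b\le2$. The classes $m^\vee:={1\over2}h_1^{2-a}h_2^{2-b}$ form the dual basis for the intersection pairing. We set
\[ \pi^\pm:={1\over2}(\Delta_X\pm\Gamma_\iota)\ \ \in A^4(X\times X)\ .\]
These are complementary symmetric idempotents. Pulling back the K\"unneth formula for $\Delta_P$ gives
\begin{equation}\label{plus} \pi^+={1\over2}(\rho\times\rho)^\ast\Delta_P=\sum_m m^\vee\times m=\sum_m m\times m^\vee\ .\end{equation}
In particular, $\pi^-$ acts as the identity on $A^\ast_{hom}(X)$.
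\end{notation}

A class on a product will be called {\em odd\/} if it changes sign under each of $\iota\times\ide$ and $\ide\times\iota$. The odd classes form a direct summand $A_k^{odd}$ of $A_k$. Everything rests on the following computation.

\begin{lemma}\label{quadric} Let $\varphi(y)$ be a ternary quadratic form of rank $r$ over an algebraically closed field of characteristic $0$. Let $Q=\{t^2=\varphi(y)\}\subset\PP^3$, with involution $\iota\colon t\mapsto-t$. Then
\[ A_k^{odd}(Q\times Q)=0\ \ \ \hbox{unless}\ \ (r,k)=(3,2)\ \hbox{or}\ (1,4)\ .\]
If $r=3$ and $\ell\subset Q$ is any line, then
\begin{equation}\label{rulings} \Delta_Q-\Gamma_\iota=-(\ell-\iota\ell)\times(\ell-\iota\ell)\ \ \ \hbox{in}\ A_2(Q\times Q)\ .\end{equation}
\end{lemma}

\begin{proof} For $r=3,2,1,0$, the surface $Q_{red}$ is respectively a smooth quadric, a cone over a smooth conic, a pair of planes, a plane. Each is paved by affine spaces. Hence $A_\ast(Q)$ is generated by the closures of the cells, and $A_\ast(Q)\otimes A_\ast(Q)\to A_\ast(Q\times Q)$ is onto \cite[Examples 1.9.1 and 1.10.2]{F}. Odd classes are therefore sums of products of anti-invariant classes on $Q$.

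There is just one cell in each dimension, except in dimension $1$ when $r=3$ and in dimension $2$ when $r=1$. Where there is one cell, a class is determined by its degree, and so is $\iota$-invariant. This proves the vanishing.

If $r=3$, the reflection $\iota$ exchanges the rulings of $Q\cong\PP^1\times\PP^1$, so that
\[ \Delta_Q=pt\times Q+Q\times pt+\ell\times\iota\ell+\iota\ell\times\ell\ .\]
Applying $\ide\times\iota$ and subtracting gives (\ref{rulings}).
\end{proof}

The next fact is well known. It plays no part in the two theorems stated in the introduction.

\begin{lemma}\label{h31} The Chern classes of $T_X$ are polynomials in $h_1,h_2$, and $H^{3,1}(X)\not=0$.
\end{lemma}

\begin{proof} Consider the normal sequence
\[ 0\to T_X\to T_M\vert_X\to\OO_X(2h)\to0\ .\]
The middle term has a filtration with quotients $\OO_X(h)$, $g_1^\ast T_{\PP^2}$ and $g_2^\ast T_{\PP^2}$. This gives the first statement, and $K_X=-2h$. After twisting by $-2h$, each of the three quotients is a sum of negative line bundles on the fibres of $g_1$ or of $g_2$, and so has no sections. Thus $H^0(\OO_X)$ injects into $H^1(T_X(-2h))=H^1(\Omega^3_X)$.
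\end{proof}

\section{General preliminaries}

\subsection{Localization}

\begin{lemma}[cf. \cite{BS}]\label{loc} Let $Y\to T$ be a morphism of schemes of finite type, with $T$ reduced of pure dimension $s$. Let $\alpha\in A_k(Y)$ restrict to zero in $A_{k-s}(Y_{\bar\tau})$ for each geometric generic point $\bar\tau$ of $T$. Then $\alpha$ comes from $A_k(Y\times_TT^\prime)$, for some closed $T^\prime\subset T$ of dimension $<s$.
\end{lemma}

\begin{proof} A rational equivalence on $Y_{\bar\tau}$ is defined over a finite extension of $\C(\tau)$. So $\alpha$ vanishes over a finite \'etale cover of some dense open $U\subset T$. Pushing forward and dividing by the degree on each component, we find that $\alpha$ vanishes over $U$. Now apply the localization sequence \cite[Proposition 1.8]{F}.
\end{proof}

\subsection{Multiplicative Chow--K\"unneth decomposition}

\begin{definition}[Shen--Vial {\cite[Section 8]{SV}}] Let $V$ be smooth projective of dimension $n$. A {\em CK decomposition\/} of $V$ consists of orthogonal idempotents $\pi^0,\ldots,\pi^{2n}\in A^n(V\times V)$ with sum $\Delta_V$, where $\pi^i$ acts on cohomology as the projector onto $H^i(V)$. It is {\em self-dual\/} if ${}^t\pi^i=\pi^{2n-i}$. It is {\em multiplicative\/} (an {\em MCK decomposition\/}) if the small diagonal $\Delta^{sm}\in A^{2n}(V^3)$ satisfies
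\[ \pi^k\circ\Delta^{sm}\circ(\pi^i\otimes\pi^j)=0\ \ \ \hbox{whenever}\ i+j\not=k\ .\]
\end{definition}

\begin{remark} This composition equals $({}^t\pi^i\otimes{}^t\pi^j\otimes\pi^k)_\ast\Delta^{sm}$. A self-dual CK decomposition is therefore multiplicative if and only if
\begin{equation}\label{crit} (\pi^a\otimes\pi^b\otimes\pi^c)_\ast\Delta^{sm}=0\ \ \ \hbox{whenever}\ a+b+c\not=4n\ .\end{equation}
\end{remark}

\section{Main results}

\subsection{Odd cycles on the fibre square}

Let $X$ be any Verra fourfold, and let
\[ Y:=X\times_{\PP^2}X\ \subset\ X\times X \]
be the fibre square of $g_1$. For $Z\subset\PP^2$ closed, we write $Y_Z$ for the part of $Y$ lying over $Z$.

\begin{proposition}\label{key} \

\noindent
{\rm (i)} One has $A_3^{odd}(Y_D)=0$.

\noindent
{\rm (ii)} For any curve $Z\subset\PP^2$, possibly reducible, each class in $A_4^{odd}(Y_Z)$ is a linear combination of products of two surfaces in $X$.
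\end{proposition}

\begin{proof} We use Lemmas \ref{quadric} and \ref{loc}, noting that taking odd parts commutes with restriction and push-forward.

(i) At a geometric generic point of $D_{red}$ we have $r\le2$, so $A_2^{odd}(Q\times Q)=0$. An odd $3$-cycle on $Y_D$ thus comes from odd $3$-cycles on finitely many fibres $Q_x\times Q_x$. These vanish, whatever the rank.

(ii) At a geometric generic point of $Z$ we have $A_3^{odd}(Q\times Q)=0$. An odd $4$-cycle on $Y_Z$ thus comes from finitely many fibres $Q_x\times Q_x$, and so is a combination of their irreducible components.
\end{proof}

\subsection{Conics and $1$-cycles}

Let $F$ be the Hilbert scheme of $(1,1)$-conics on $X$, and let $p\colon C\to F$ and $q\colon C\to X$ be the projections from the universal conic. As $p$ is flat, the cylinder map $q_\ast p^\ast\colon A_0(F)\to A^3(X)$ is defined even when $F$ is singular.

\begin{theorem}\label{conics} Let $X$ be any Verra fourfold. There is a cycle $\Psi\in A_3(X\times F)$ such that
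\[ A^3_{hom}(X)\ \xrightarrow{\Psi_\ast}\ A_0(F)\ \xrightarrow{q_\ast p^\ast}\ A^3(X) \]
is the identity on $A^3_{hom}(X)$. In particular, $A^3_{hom}(X)$ is spanned by differences of $(1,1)$-conics.
\end{theorem}

\begin{proof} Consider the triples $(z,\ell,\ell^\prime)$, where $z\in X$ is fixed by $\iota$, and $\ell,\ell^\prime$ are a $g_1$-line and a $g_2$-line through $z$. They form a projective scheme, which surjects onto $\PP^2$ via $g_1(z)$. By resolving a multisection, we obtain a family of such triples over a smooth projective surface $S$, with $S\to\PP^2$ generically finite, say of degree $d$.

Since $\iota z=z$, the line $\ell^\prime$ meets both $\ell$ and $\iota\ell$. The conics $\ell\cup\ell^\prime$ and $\iota\ell\cup\ell^\prime$ form two flat families over $S$, each being a relative divisor in the $\PP^2$-bundle it spans. They define morphisms $u,v\colon S\to F$. Let $\LL\subset S\times X$ be the family of the lines $\ell$, and put $\Lambda:=\LL-\iota\LL\in A^3(S\times X)$. The equality
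\[ \ell-\iota\ell=(\ell+\ell^\prime)-(\iota\ell+\ell^\prime) \]
shows that
\begin{equation}\label{cyl} \Lambda_\ast=q_\ast p^\ast(u_\ast-v_\ast)\colon\ \ A_0(S)\to A^3(X)\ .\end{equation}

As $\LL$ is smooth over $S$, the composition $\Lambda\circ{}^t\Lambda$ is represented by the push-forward to $X\times X$ of
\[ (\LL-\iota\LL)\times_S(\LL-\iota\LL)\ .\]
This push-forward is an odd $4$-cycle $\Theta$ on $Y$. On the geometric generic fibre $Q\times Q$ of $Y\to\PP^2$, it is a sum of $d$ cycles of the form $(\ell-\iota\ell)\times(\ell-\iota\ell)$. By (\ref{rulings}), the odd class $\Theta+d(\Delta_X-\Gamma_\iota)\in A_4(Y)$ vanishes on that fibre. Lemma \ref{loc} and Proposition \ref{key}(ii) now give
\begin{equation}\label{rel} \pi^-=-{1\over2d}\,\Lambda\circ{}^t\Lambda+\sum_ic_i\,V_i\times W_i\ \ \ \hbox{in}\ A^4(X\times X)\ ,\end{equation}
with $c_i\in\QQ$ and surfaces $V_i,W_i\subset X$.

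On $A^3_{hom}(X)$ the left-hand side acts as the identity, while $V_i\times W_i$ acts as zero for dimension reasons. In view of (\ref{cyl}), we may take
\[ \Psi:={1\over2d}\bigl((\ide\times v)_\ast-(\ide\times u)_\ast\bigr)({}^t\Lambda)\ ,\]
which acts as ${1\over2d}(v_\ast-u_\ast)({}^t\Lambda)_\ast$.
\end{proof}

\subsection{MCK decomposition}

\begin{lemma}\label{kill} For every monomial $m\not=1$, one has $\pi^-\cdot\pr_1^\ast(m)=0$ in $A^\ast(X\times X)$.
\end{lemma}

\begin{proof} It is enough to treat $h_1$ and $h_2$, and by symmetry only $h_1$. The divisor $E=g_1^\ast D$ is $\iota$-invariant and has class $6h_1$. Therefore
\[ 12\,\pi^-\cdot\pr_1^\ast(h_1)=(\ide,\ide)_\ast E-(\ide,\iota)_\ast E\ .\]
The right-hand side is an odd $3$-cycle on $Y_D$, so it vanishes by Proposition \ref{key}(i).
\end{proof}

Letting this relation act on cycles and on cohomology, we see that $h_1$ and $h_2$ annihilate all anti-invariant classes on $X$.

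\begin{theorem}\label{mck} Let $X$ be any Verra fourfold. The cycles
\[ \pi^i:=\sum_{2\deg m=i}m^\vee\times m\ \ \ (i\not=4)\ ,\qquad \pi^4:=\pi^-+\sum_{\deg m=2}m^\vee\times m \]
form a self-dual MCK decomposition of $X$.
\end{theorem}

\begin{proof} The $m^\vee\times m$ are orthogonal idempotents with sum $\pi^+$. Hence the $\pi^i$ are orthogonal idempotents with sum $\Delta_X$, and visibly ${}^t\pi^i=\pi^{8-i}$. The invariant ample class $h$ annihilates the anti-invariant cohomology, which by hard Lefschetz must then lie in degree $4$. So we have a self-dual CK decomposition.

For multiplicativity, we use the parity argument of \cite{Xu}. Split $\Delta^{sm}$ into its eight components $\Delta^{\pm\pm\pm}$ under the projectors $\pi^\pm\otimes\pi^\pm\otimes\pi^\pm$. As $\Delta^{sm}$ is invariant under $\iota\times\iota\times\iota$, the components with an odd number of minus signs are zero. The component $\Delta^{+++}$ is pulled back from $P^3$, so it is a combination of products $m\times m^\prime\times m^{\prime\prime}$ of codimension $8$. Next, (\ref{plus}) gives
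\[ (\ide\otimes\ide\otimes\pi^+)_\ast\Delta^{sm}=\sum_m\bigl(\Delta_X\cdot\pr_1^\ast(m)\bigr)\times m^\vee\ .\]
Taking the odd part in the first two factors and applying Lemma \ref{kill}, we find
\[ \Delta^{--+}=\sum_m\bigl(\pi^-\cdot\pr_1^\ast(m)\bigr)\times m^\vee={1\over2}\,\pi^-\times h_1^2h_2^2\ .\]
The two remaining components are obtained by permuting the factors.

Now $m$ is fixed by $\pi^{2\deg m}$, and the cycle $\pi^-$ is fixed by $\pi^4\otimes\pi^4$. We have thus written $\Delta^{sm}$ as a sum of terms, each fixed by some $\pi^a\otimes\pi^b\otimes\pi^c$ with $a+b+c=16$. By orthogonality, (\ref{crit}) holds.
\end{proof}

\subsection{Generalized Bloch conjecture}

Let $\bar B$ be the linear system of quadric sections of the cone over $P$. Let $B\subset\bar B$ be the open set of smooth members (these avoid the vertex), and let $\XX\subset M\times B$ be the universal family. Completing the square in $t$ puts each fibre $X_b$ in the form of Notation \ref{not}.

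\begin{theorem}\label{bloch} Let $\Gamma\in A^4(\XX\times_B\XX)$, and write $\Gamma_b$ for its restriction to $X_b\times X_b$. If $\Gamma_b$ acts as zero on $H^{3,1}(X_b)$ for one $b\in B$, then $\Gamma_b$ acts as zero on $A^\ast_{hom}(X_b)$ for all $b\in B$.
\end{theorem}

\begin{proof} Let $U=(M\times M)\setminus\Delta_M$. Two distinct points impose independent conditions on quadrics, so the incidence variety $I\subset U\times\bar B$ is a projective bundle over $U$. Moreover, $U$ is open in a vector bundle over $P\times P$. Hence the ring $A^\ast(I)$ is generated by $A^\ast(P\times P)$ and the hyperplane class of $\bar B$. The same then holds for the open subset $(\XX\times_B\XX)\setminus\Delta_\XX$ of $I$.

The hyperplane class of $\bar B$ is zero on fibres, and $\Delta_\XX$ is irreducible of codimension $4$. By the localization sequence, there are $c\in\QQ$ and $\gamma\in A^4(P\times P)$ with
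\[ \Gamma_b=c\,\Delta_{X_b}+(\rho\times\rho)^\ast\gamma\ \ \ \hbox{for all}\ b\in B\ .\]
The last term is a combination of products $m\times m^\prime$, so it annihilates both $H^{3,1}(X_b)$ and $A^\ast_{hom}(X_b)$. Thus $\Gamma_b$ acts on both groups as multiplication by $c$. The hypothesis and Lemma \ref{h31} force $c=0$.
\end{proof}

\section{Corollaries and complements}

\subsection{The Chow ring of $X$}

We recover Laterveer's analogue of the Beauville--Voisin theorem \cite{BV}:

\begin{corollary}[\cite{Lat}] Let $X$ be a Verra fourfold. The cycle class map is injective on the subalgebra of $A^\ast(X)$ generated by $A^1(X)$, $A^2(X)$ and the Chern classes of $T_X$.
\end{corollary}

\begin{proof} By Theorem \ref{mck}, we have $H^1(X)=H^3(X)=0$, and $h_1,h_2$ span $H^2(X)$, hence also $A^1(X)$. By Lemma \ref{kill}, the group $\rho^\ast A^\ast(P)\oplus(\pi^-)_\ast A^2(X)$ is a subalgebra. It contains the given generators (Lemma \ref{h31}), and its first summand injects into cohomology. It remains to see that $A^2_{hom}(X)=0$.

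Let $\alpha\in A^2_{hom}(X)$. As $H^3(X)=0$, the class $\alpha$ is Abel--Jacobi trivial. So is the divisor class $({}^t\Lambda)_\ast\alpha$ on $S$, which is therefore zero. Now (\ref{rel}) gives $\alpha=0$.
\end{proof}

\subsection{Integer coefficients}

Here we use the Tsen--Lang theorem \cite{Lang}: over a function field of transcendence degree $i$ over $\C$, a quadratic form in more than $2^i$ variables has a non-trivial zero.

\begin{proposition}\label{integral} On any Verra fourfold, a homologically trivial $1$-cycle with integer coefficients is rationally equivalent to a sum of differences of $(1,1)$-conics.
\end{proposition}

\begin{proof} Let $z$ be such a cycle. Then $(g_1)_\ast z=\operatorname{div}(\phi)$ for some non-zero $\phi\in K:=\C(\PP^2)$. The smooth conic $\{t=0\}$ in the generic fibre of $g_1$ corresponds to a quaternion algebra $\mathcal A$ over $K$. We claim that $\phi=N_{L/K}(\psi)$, for a finite extension $L/K$ splitting $\mathcal A$ and some $\psi\in L$. If $\mathcal A$ is split, take $L=K$. Otherwise the five-variable form $\operatorname{Nrd}(a)-\phi w^2$ has a non-trivial zero, necessarily with $w\not=0$. Take $\psi=a/w$, and let $L\subset\mathcal A$ be a maximal subfield containing $\psi$.

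An $L$-point of the conic gives a morphism $\nu\colon\Sigma\to X$ over $\PP^2$, where $\Sigma$ is a smooth projective surface with function field $L$. After subtracting $\nu_\ast\operatorname{div}(\psi)$ from $z$, we have $(g_1)_\ast z=0$ as a cycle \cite[Proposition 1.4]{F}.

For each irreducible curve $Z\subset\PP^2$, the components of $z$ dominating $Z$ now form a $0$-cycle of degree zero on a quadric surface over $\C(Z)$. This quadric has a rational point $e$. Either it is a cone with vertex $e$, or its tangent section at $e$ is such a cone and has an affine plane as complement. In both cases every $0$-cycle is equivalent to a multiple of $e$, so ours is trivial. Consequently $z$ is equivalent to a cycle contained in fibres of $g_1$. Using the cells of these fibres, we may write $z=\sum n_i\ell_i$, where the $\ell_i$ are $g_1$-lines and $\sum n_i=\deg(z\cdot h_2)=0$.

It remains to show that all $g_1$-lines agree modulo differences of $(1,1)$-conics. This is clear for two $g_1$-lines meeting a common $g_2$-line. It thus holds for two $g_1$-lines that meet, and hence, by forming a chain, for any two lines in one fibre. Finally, let $x\not=x^\prime$ span the line $N\subset\PP^2$. The discriminant of the binary form $f(-,y)\vert_N$ is a quartic form in $y$, so it vanishes at some $y\in\PP^2$. For this $y$ we have $f(-,y)\vert_N=\lambda^2$ with $\lambda$ linear. The equation $t=\lambda$ then defines a $g_2$-line over $N\times\{y\}$, which meets both $Q_x$ and $Q_{x^\prime}$, and so meets a $g_1$-line in each.
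\end{proof}

\end{document}
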